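# Chiral Perturbation Theory Beyond Three Loops: the Vacuum Energy and Quark Condensate at Order $p^{10}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum energy and quark condensate of two-flavour Chiral Perturbation Theory (ChPT) are calculated in the isospin limit to four loops, order $p^{10}$. All logarithms, the constant term and the dependence on the low-energy constants are included. The bare result holds for the $O(N+1)/O(N)$ model in any dimension. Through this order, the derivative of the vacuum energy with respect to the chiral logarithm turns out to equal $3M_\pi^4/(64\pi^2)$. The extension to a nonzero vacuum angle is also given.

## 1 Introduction

ChPT expands low-energy QCD in momenta and light quark masses [1,2]. The calculations at two loops, order $p^6$, including that of the quark condensate, were reviewed in Ref. [3].

A few two-flavour quantities are known at three loops, order $p^8$. These include the thermal free energy [4], the pion mass and decay constant [5], the vector two-point function [6,7] and the scalar two-point functions [7]. At zero momentum the isoscalar scalar two-point function is a second derivative of the vacuum energy, so Ref. [7] is the closest earlier work. Beyond three loops, the leading logarithms of the condensate and its large-$N$ limit are known [8,9]. I know of no earlier complete four-loop calculation in ChPT with massive pions.

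This paper gives such a calculation for the vacuum energy density $E$, and hence for $\langle\bar uu+\bar dd\rangle=\partial E/\partial\hat m$. The main results are Eqs. (25) and (27). The derivation is analytic throughout. Its external inputs are two known master integrals and the two-loop results of Ref. [10].

Sect. 2 fixes the Lagrangian and the subtraction scheme. The diagrams are evaluated in $d$ dimensions in Sect. 3. Sect. 4 contains the renormalized result, its relation to the pion mass and the checks. The vacuum angle is treated in Sect. 5. Intermediate expansions are collected in the appendix.

## 2 Chiral Perturbation Theory

### 2.1 *Lagrangian and powercounting*

I work in Euclidean space with $d=4-2\epsilon$, $m_u=m_d=\hat m$ and $M^2=2B\hat m$. The field $\Phi=(\sigma,\pi^1,\dots,\pi^N)$ obeys $\Phi^2=F^2$, and two-flavour ChPT is the case $N=3$. For constant quark masses and no other sources [2],

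$$
\begin{aligned}
\mathcal L_2&=\tfrac12\,\partial_\mu\Phi\cdot\partial_\mu\Phi-FM^2\sigma,\\
\mathcal L_4&=-\frac{l_1}{F^4}(\partial_\mu\Phi\cdot\partial_\mu\Phi)^2-\frac{l_2}{F^4}(\partial_\mu\Phi\cdot\partial_\nu\Phi)^2-l_3\frac{M^4\sigma^2}{F^2}-h_1M^4 .
\end{aligned}\tag{1}
$$

A diagram with $N_L$ loops and $N_n$ vertices from $\mathcal L_n$ has chiral order $2+2N_L+\sum_n(n-2)N_n$. Through order $p^{10}$, four-loop diagrams therefore contain only $\mathcal L_2$, and three-loop diagrams contain at most one vertex from $\mathcal L_4$. The higher Lagrangians enter only with two loops or fewer.

Vertices with a Levi-Civita tensor do not occur here below order $p^6$. One insertion vanishes by reflection symmetry, and a loop diagram with two insertions is beyond order $p^{10}$.

### 2.2 *Tree-level quantities*

As Sect. 3.1 shows, the higher low-energy constants (LECs) enter through three tree-level quantities. With bare LECs and $X=M^2/F^2$, the energy and pion mass are

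$$
E_{\rm tree}=-F^2M^2\Big(1+\sum_{n=1}^4k_nX^n\Big),\qquad
m^2=M^2\left(1+2l_3X+r_MX^2+r_8X^3\right).\tag{2}
$$

Here $k_1=l_3+h_1$, and $k_n$ is a combination of LECs from $\mathcal L_{2n+2}$. In the notation of Ref. [5], $r_8=r_{M8}-4l_3r_F-128l_3c_6$.

With $X_m=m^2/F^2$ and $s,t,u$ in units of $m^2$, the tree-level $\pi\pi$ amplitude of Ref. [10] reads

$$
\begin{aligned}
A(s,t,u)={}&X_m(s-1)+X_m^2\left[2l_1(s-2)^2+\tfrac12l_2\left(s^2+(t-u)^2\right)+2l_3\right]\\
&+X_m^3\left[r_1+2r_F-8l_3^2+(r_2-2r_F)s+r_3s^2+r_4(t-u)^2+r_5s^3+r_6s(t-u)^2\right].
\end{aligned}\tag{3}
$$

The last bracket is the most general allowed polynomial, so this form holds for every $N$. For $N=3$ two combinations will appear:

$$
R_1=5r_1+4r_2+10r_3+22r_4+28r_5+12r_6+2r_F,\qquad R_2=r_3+7r_4+6r_5-2r_6 .
$$

### 2.3 *Renormalization*

I use the standard ChPT subtraction, with $\ln c=-\frac12[\ln4\pi+\Gamma'(1)+1]$. A bare constant of order $p^{2n+2}$ is $(c\mu)^{-2n\epsilon}(16\pi^2)^{-n}$ times the sum of a finite part, marked by a superscript $q$, and pure poles. In this subsection and in Sect. 4 the prefactors are absorbed into the expansion parameter. I write

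$$
x=\frac{M^2}{16\pi^2F^2},\qquad L=\ln\frac{M^2}{\mu^2},\qquad \ell_i\equiv l_i^q=16\pi^2l_i^r .
$$

Then $l_i=\ell_i-\gamma_i/(2\epsilon)$, with $\gamma_{1,2,3}=\frac13,\frac23,-\frac12$.

Suppose an order $p^6$ constant runs as $dr^q/d\ln\mu^2=\beta_0+\sum_i\beta_i\ell_i$. Scale independence of the bare constant fixes its poles to be $(\frac12\beta_0+\sum_i\beta_i\ell_i)/\epsilon-\sum_i\beta_i\gamma_i/(4\epsilon^2)$. The running follows from the scale independence of the two-loop $M_\pi$, $F_\pi$ and $b_1,\dots,b_6$ of Ref. [10]. This gives

$$
\begin{aligned}
r_M&=r_M^q-\frac1\epsilon\left(14\ell_1+8\ell_2+3\ell_3+\tfrac74\right)+\frac{17}{8\epsilon^2},\\
R_1&=R_1^q+\frac1\epsilon\left(82\ell_1+4\ell_2+\tfrac{27}4\right)-\frac{15}{2\epsilon^2},\\
R_2&=R_2^q-\frac1\epsilon\left(2\ell_1+\tfrac{22}3\ell_2-\tfrac{31}{18}\right)+\frac{25}{18\epsilon^2}.
\end{aligned}\tag{4}
$$

## 3 Four-loop calculation

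Let $G(p)=1/(p^2+m^2)$, $\int_p=\int d^dp/(2\pi)^d$, $T=\int_pG$ and $y=T/F^2$. By the powercounting,

$$
E=E_{\rm tree}+F^2m^2\Big[\frac Nd\,y+\left(e_2+f_1X_m+f_2X_m^2\right)y^2+\Big(e_3+X_m\sum_{i=1}^3l_ig_i\Big)y^3+e_4y^4\Big]+O(p^{12}).\tag{5}
$$

This section determines all the coefficients exactly in $d$ and $N$.

### 3.1 *One and two loops*

Order by order, the full tree-level inverse propagator is $Z(p^2)(p^2+m^2)$ with polynomial $Z$. The rescaling $\pi\to Z^{-1/2}\pi$ has unit Jacobian in dimensional regularization. The one-loop term is thus $\frac N2\int_p\ln(p^2+m^2)=Nm^2T/d$.

All vertices are even in $\pi$, so the only two-loop diagram is the figure eight. Terms in its vertex that contain an inverse propagator give scaleless integrals. What remains is the on-shell forward amplitude:

$$
-\frac N8T^2\left[A(s,0,u)+A(u,s,0)+NA(0,u,s)\right],\qquad s,u=2\pm2\nu .
$$

The angular integration removes odd powers of $\nu$ and replaces $\nu^2$ by $1/d$. With $n_1=N(N+2/d)$ and $n_2=N(N+d+1)/d$, Eq. (3) gives

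$$
\begin{aligned}
e_2&=\tfrac18N(N-2),\qquad f_1=-n_1l_1-n_2l_2-\tfrac14N(N+2)l_3,\\
f_2&=-\tfrac N8\Big[(N+2)(r_1+2r_F-8l_3^2)+4(r_2-2r_F)+8(r_3+r_4)+16(r_5+r_6)\\
&\qquad\qquad+\tfrac8d\left(r_3+(2N+1)r_4+6r_5-2r_6\right)\Big].
\end{aligned}\tag{6}
$$

For $N=3$ this is $f_2=-\frac38\left[R_1-40l_3^2+2\epsilon R_2/(2-\epsilon)\right]$.

### 3.2 *The integrals*

Set the propagator mass to one. The one-loop integrals needed are

$$
\int_pG^2=-(1-\epsilon)T,\quad\int_pp^2G^2=(2-\epsilon)T,\quad\int_pp^4G^2=-(3-\epsilon)T,\quad\int_pp^6G^3=-\tfrac12(3-\epsilon)(4-\epsilon)T.\tag{7}
$$

With $z=q^2$, the bubble is

$$
J(z)=\int_pG(p)G(q-p)=-(1-\epsilon)T\int_0^1d\xi\,[1+\xi(1-\xi)z]^{-\epsilon}.
$$

Integrating $\partial_\xi\{(1-2\xi)[1+\xi(1-\xi)z]^{-\epsilon}\}$ over $\xi$ gives

$$
z(z+4)J'=-(2+\epsilon z)J-(d-2)T .
$$

Define

$$
[f]_j=T^{-j-1}\int_qf(z)J(z)^j,\qquad I_{j,n}=[z^n]_j .
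$$

The total derivative of $z^{d/2+n}(z+4)J^j$ integrates to zero in dimensional regularization. Therefore

$$
\left[\tfrac12(j+1)d-2j+n+1\right]I_{j,n+1}+(2d+4n-2j)\,I_{j,n}=j(d-2)\,I_{j-1,n}.\tag{8}
$$

Since $I_{0,n}=0$ and $I_{1,0}=1$, two master integrals remain. They are the three-loop basketball and the four-loop triangle with doubled lines [11,12]:

$$
\begin{aligned}
I_{2,0}&=-2-\tfrac53\epsilon-\tfrac12\epsilon^2+\tfrac{103}{12}\epsilon^3+\left(\tfrac{1141}{24}-\tfrac{112}3\zeta_3\right)\epsilon^4+O(\epsilon^5),\\
I_{3,0}&=\tfrac32+\tfrac72\epsilon+\tfrac92\epsilon^2-\left(\tfrac{39}2+3\zeta_3\right)\epsilon^3-\left(208-109\zeta_3+\tfrac{\pi^4}{20}\right)\epsilon^4+O(\epsilon^5).
\end{aligned}\tag{9}
$$

The second line is Eq. (16) of Ref. [12], divided by the fourth power of the tadpole. The recursion (8) introduces no poles at $\epsilon=0$, so these orders suffice.

### 3.3 *Summing the tadpoles*

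I first keep only $\mathcal L_2$ and the $l_3$ term. For any $v$, put $\kappa=FM^2/v$, $\eta=\sigma-v$ and $K=-\partial^2+\kappa$. The constraint $\Phi^2=F^2$ gives the exact rewriting

$$
\mathcal L=\tfrac12\pi\cdot(-\partial^2+\bar m^2)\pi+\tfrac12\eta K\eta-\tfrac12\kappa(F^2+v^2)-l_3M^4,\qquad \bar m^2=\kappa+\frac{2l_3M^4}{F^2}.\tag{10}
$$

I choose $v^2=F^2-NT(\bar m)$. For $l_3=0$ this is the large-$N$ gap equation of Ref. [8]. Here it only fixes the expansion point, and no approximation in $N$ is made.

The field $\rho=\pi^2-NT(\bar m)$ has zero Gaussian mean, and $\eta=\sqrt{v^2-\rho}-v$. Hence $\frac12\eta K\eta=\sum_nV_n/v^{2n}$, with

$$
V_1=\tfrac18\rho K\rho,\qquad V_2=\tfrac1{16}\rho^2K\rho,\qquad V_3=\tfrac1{128}\rho^2K\rho^2+\tfrac1{32}\rho^3K\rho .
$$

In units $\bar m=1$, these interactions add $\sum_{j\ge2}w_jT^j/v^{2j-2}$ to the energy, where

$$
w_2T^2=\langle V_1\rangle,\qquad w_3T^3=\langle V_2\rangle-\tfrac12\langle V_1^2\rangle,\qquad w_4T^4=\langle V_3\rangle-\langle V_1V_2\rangle+\tfrac16\langle V_1^3\rangle .\tag{11}
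$$

The brackets denote connected Gaussian averages of the integrated vertices, per unit volume.

### 3.4 *The contractions*

Wick ordering gives $V_1=w_2T^2+V^{(2)}+V^{(4)}$, with

$$
w_2=\tfrac14N(\kappa-2),\qquad V^{(2)}=\tfrac12T:\!\pi\cdot(-\partial^2+\kappa-1)\pi\!:,\qquad V^{(4)}=\tfrac18:\!\rho K\rho\!:.
$$

The vertex of $V^{(4)}$ is $\delta^{ab}\delta^{cd}K_s+\delta^{ac}\delta^{bd}K_t+\delta^{ad}\delta^{bc}K_u$. Let $q/2\pm p$ flow in through $a,b$ and $q/2\pm p'$ flow out through $c,d$. Let $D$ and $D'$ be the sums of the inverse propagators of the two pairs. Then

$$
K_s=z+\kappa,\qquad K_t+K_u=D+D'-z+2\kappa-4,\qquad K_t-K_u=-4p\cdot p' .
$$

Integrating over $p$ with the two propagators of a pair amounts to

$$
1\to J,\quad D\to2T,\quad D^2\to2zT,\quad
p_\mu p_\nu\to\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}z\Big)\frac{2T-(z+4)J}{4(d-1)}+\frac{q_\mu q_\nu}{z}\,\frac T2 .\tag{12}
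$$

**Three loops.** The average $\langle V^{(4)}V^{(4)}\rangle\equiv QT^3$ is the basketball with numerator $\frac N8K_s(NK_s+K_t+K_u)$. By (12),

$$
Q=\tfrac N8\Big\{\big[(z+\kappa)\left((N-1)z+(N+2)\kappa-4\right)\big]_2+4(\kappa-2)\Big\}.\tag{13}
$$

The other two averages are $\langle V_2\rangle=\frac12N(\kappa-2)T^3$ and $\langle V^{(2)}V^{(2)}\rangle=\frac12N\left[2(\kappa-2)-(1-\epsilon)(\kappa-2)^2\right]T^3$. Thus

$$
w_3=\tfrac14N(1-\epsilon)(\kappa-2)^2-\tfrac12Q .\tag{14}
$$

**Four loops.** Here $l_3$ can be dropped, so $\kappa=1$. I write $Q'=\partial Q/\partial\kappa$ at that point. Wick ordering $V_2$ gives

$$
V_2=2TV_1+\tfrac12T:\!\rho\,\pi\cdot(-\partial^2)\pi\!:-\tfrac18(N+4)T^2\rho+\tfrac1{16}:\!\rho^2K\rho\!:.\tag{15}
$$

The last term has six legs and cannot be fully contracted with $V_1$. The coefficient $w_4$ is the sum of the following seven terms.

| | Term | Value divided by $T^4$ |
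|---|---|---|
| a | $\langle V_3\rangle$ | $-\frac{17}{32}N(N+4)$ |
| b | $-\langle V^{(2)}V_2\rangle$ | $N(3-\epsilon)+\frac18N(N+4)(2-\epsilon)$ |
| c | $-\langle V^{(4)}V_2\rangle$ | $-2Q-\frac16N(N+2)(I_{2,0}-7)$ |
| d | $\frac16\langle V^{(2)}V^{(2)}V^{(2)}\rangle$ | $-\frac1{12}N(3-\epsilon)(4-\epsilon)$ |
| e | $\frac12\langle V^{(2)}V^{(2)}V^{(4)}\rangle$ | $\frac18N(2-\epsilon)\left[(N+2)(2-\epsilon)-4(3-\epsilon)\right]$ |
| f | $\frac12\langle V^{(2)}V^{(4)}V^{(4)}\rangle$ | $\frac12\left[(8-3\epsilon)Q-Q'\right]$ |
| g | $\frac16\langle V^{(4)}V^{(4)}V^{(4)}\rangle$ | $\Delta$ of Eq. (16) |

For (a), use the position-space moments

$$
\langle\rho^2(x)\rho^2(0)\rangle=4N^2T^4+32NT^2G^2+8N(N+2)G^4,\qquad\langle\rho^3(x)\rho(0)\rangle=12N(N+4)T^2G^2,
$$

together with $KG^n|_{x=0}=(\kappa-n)T^n$.

Terms (b), (d) and (e) are products of the integrals (7). In (e) the flavour-summed quartic vertex is $N^2+2N(p^2+p'^2+1)$, with symmetry factor $\frac18$.

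In (c), the second term of (15) has the vertex $(\delta^{ab}\delta^{cd}+\text{perm.})(D+D'-4)$. Its contraction with $V^{(4)}$ is $N(N+2)/24$ times the basketball with numerator $(D+D'-1)(D+D'-4)$. By (12), that integral is $4(I_{2,0}-7)T^3$.

In (f), inserting $V^{(2)}$ replaces one line $G$ by $T(1+\partial/\partial\bar m^2)G$. The sum over the four lines is $T(4+\partial/\partial\bar m^2)$ acting on $\bar m^2T^3Q(\kappa/\bar m^2)$ at fixed $\kappa$.

Term (g) is $\frac1{48}$ times the trace of the cube of the two-particle kernel, integrated over $q$. I split it into flavour channels. In the singlet and symmetric traceless channels the kernel is $\varphi+D+D'$, with $\varphi_0=N(z+1)-z-2$ and $\varphi_2=-z-2$ respectively. On the functions $1$ and $D$ it acts as

$$
\begin{pmatrix}\varphi J+2T&2T(\varphi+z)\\ J&2T\end{pmatrix}.
$$

The integrated trace of the cube of this matrix is $T^4\Theta(\varphi)$, where

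$$
\Theta(\varphi)=[\varphi^3]_3+[12\varphi^2+6\varphi z]_2+[36\varphi+24z]_1 .
$$

In the antisymmetric channel the kernel is $-4p\cdot p'$. The longitudinal part of (12) is scaleless, and the transverse part gives $\int_q[(z+4)J-2T]^3/(d-1)^2$. Including the multiplicities of the channels,

$$
48\Delta=\Theta(\varphi_0)+\frac{(N-1)(N+2)}2\Theta(\varphi_2)+\frac{N(N-1)}{2(d-1)^2}\Big\{[(z+4)^3]_3-6[(z+4)^2]_2+24\Big\}.\tag{16}
$$

### 3.5 *Re-expansion in the tree-level mass*

Put $\alpha=\bar m^2/m^2$, $Y=Ny\,\alpha^{1-\epsilon}$ and $\lambda=1-M^2/m^2=2l_3X_m+\cdots$. The choice of $v$ becomes $\alpha=\lambda+(1-\lambda)(1-Y)^{-1/2}$. Apart from the constant $-l_3M^4$, Eqs. (10) and (11) give

$$
\frac E{F^2m^2}=H+\alpha\sum_{j=2}^4w_j\frac{(Y/N)^j}{(1-Y)^{j-1}},\qquad H=-(1-\lambda)\sqrt{1-Y}-\tfrac12(\alpha-\lambda)Y+\frac{\alpha Y}d,
$$

with the $w_j$ evaluated at $\kappa=1-\lambda/\alpha$.

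The function $H$ is stationary in $\alpha$. Hence $\partial H/\partial\lambda=\sqrt{1-Y}+Y/2$, and $\partial(m^2H)/\partial m^2=-\sqrt{1-Y}$ at $\lambda=0$. Also at $\lambda=0$, Lagrange inversion gives the coefficient of $(Ny)^j$ in $(1-Y)^{-a}$ as

$$
\frac a{j!}\prod_{i=1}^{j-1}\Big(a+i+\tfrac12j(1-\epsilon)\Big).
$$

Collecting powers of $y$, with all quantities now taken at $\kappa=1$,

$$
e_3=\tfrac1{16}(2-\epsilon)N^3+\tfrac12(5-2\epsilon)Nw_2+w_3,\tag{17}
$$

$$
e_4=\tfrac1{384}(7-4\epsilon)(9-4\epsilon)N^4+\tfrac18(5-2\epsilon)(9-4\epsilon)N^2w_2+\tfrac12(8-3\epsilon)Nw_3+w_4 .\tag{18}
$$

The terms of order $\lambda y^3$ from $H$, $w_2$ and $w_3$ give, in that order,

$$
g_3=-\tfrac18(3-2\epsilon)N^3-\tfrac14N^2+\left[N(1-\epsilon)+Q'\right].\tag{19}
$$

### 3.6 *Three loops with $l_1$ or $l_2$*

The factorizable diagrams multiply the two-loop term $-(n_1l_1+n_2l_2)m^4T^2/F^4$ by three corrections:

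- the shift from $m$ to $\bar m$ gives $(2-\epsilon)Ny$;
- one insertion of $V^{(2)}$ gives $-2(3-\epsilon)y$;
- the six-pion vertex gives $2y$, because contracting the undifferentiated fields in $\partial_\mu\eta\,\partial_\nu\eta$ leaves $y\,\partial_\mu\pi\cdot\partial_\nu\pi$.

Their sum is $(2-\epsilon)(N-2)y$.

The remaining diagram is the basketball joining $V^{(4)}$ to the vertex

$$
-F^{-4}\delta^{ab}\delta^{cd}\left[8l_1p_{12}p_{34}+4l_2(p_{13}p_{24}+p_{14}p_{23})\right]+\text{perm.},\qquad p_{ij}=p_i\cdot p_j .
$$

Permuting the lines reduces it to the two numerators $p_{12}p_{34}K_s$ and $p_{12}p_{34}(K_t+K_u)$. We have $p_{12}=\frac12(z+2-D)$ and $p_{34}=\frac12(z+2-D')$. By (12), the two integrals divided by $T^3$ are

$$
U_1=\tfrac14\left[(z+1)(z+2)^2\right]_2-\tfrac4d,\qquad U_2=-\tfrac14\left[(z+2)^3\right]_2+\tfrac4d .
$$

Therefore

$$
\begin{aligned}
g_1&=N(NU_1+U_2)-(2-\epsilon)(N-2)n_1,\\
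g_2&=N\left(U_1+\tfrac12(N+1)U_2\right)-(2-\epsilon)(N-2)n_2 .
\end{aligned}\tag{20}
$$

This completes the determination of (5).

## 4 Two-flavour results

### 4.1 *Cancellation of the divergences*

From here on $N=3$. Write

$$
E=F^2M^2\Big(-1+\sum_{n=1}^4x^nE_n\Big)+O(p^{12}).\tag{21}
$$

Define $\Lambda$ by $T(M)/F^2=x\Lambda$, so that $\Lambda=-1/\epsilon+L+O(\epsilon)$. Inserting (2) into (5) gives

$$
E_3=-k_3+\tfrac32\left[r_M+2(1-\epsilon)l_3^2\right]\Lambda+\left[f_1+\tfrac34(3-2\epsilon)l_3\right]\Lambda^2+e_3\Lambda^3
$$

and $E_4=\sum_{i=0}^4C_i\Lambda^i$, with

$$
\begin{aligned}
C_0&=-k_4,\\
C_1&=\tfrac32\left[r_8+2(1-\epsilon)l_3r_M-\tfrac43\epsilon(1-\epsilon)l_3^3\right],\\
C_2&=f_2+4(2-\epsilon)l_3f_1+\tfrac38(3-2\epsilon)\left[r_M+4(1-\epsilon)l_3^2\right],\\
C_3&=l_1g_1+l_2g_2+l_3\tilde g_3,\qquad\tilde g_3=g_3+(8-6\epsilon)e_3,\\
C_4&=e_4 .
\end{aligned}\tag{22}
$$

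Now re-expand in $L_\epsilon=\Lambda+1/\epsilon$, which tends to $L$. A polynomial in $L_\epsilon$ is finite for all $L$ exactly when each of its coefficients is finite. The higher terms in the expansion of $\Lambda$ then drop out, and $E_4=\sum_jE_{4j}L^j$ with

$$
E_{4j}=\lim_{\epsilon\to0}\sum_{i=j}^4\binom ij\Big(-\frac1\epsilon\Big)^{i-j}C_i .\tag{23}
$$

The expansions needed are in the appendix.

For $j=3$ and $j=2$ nothing can be adjusted, because all subtractions were fixed in Sect. 2.3. The poles do cancel. Their purely numerical parts are $\frac{257}{32}-\frac{257}{32}$ for $j=3$, and $\frac{771}{64}-\frac{771}{32}+\frac{771}{64}$ and $-\frac{415}{48}+\frac{205}{24}+\frac5{48}$ for $j=2$. The terms with $\ell_i$ cancel as well.

The poles for $j=1$ and $j=0$ determine the subtractions of $r_8$ and $k_4$. These two constants have $\epsilon$-independent coefficients in (22), so their poles do not affect the finite parts.

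### 4.2 *The vacuum energy and the quark condensate*

The lower orders are

$$
\begin{aligned}
E_1={}&\tfrac34L-\tfrac38-k_1^q,\\
E_2={}&\tfrac38L^2+3\ell_3L-k_2^q,\\
E_3={}&\tfrac98L^3-\left(\tfrac{21}2\ell_1+6\ell_2+\tfrac32\ell_3+\tfrac{49}{16}\right)L^2+\tfrac32\left(r_M^q+2\ell_3^2+\ell_1+2\ell_2+\ell_3+\tfrac{163}{96}\right)L\\
&-k_3^q+3\ell_3^2-\tfrac38\ell_1-\tfrac34\ell_2+\tfrac{2425}{768}.
\end{aligned}\tag{24}
$$

The four-loop result is

$$
\boxed{\begin{aligned}
E_{44}={}&\tfrac{257}{128},\\[2pt]
E_{43}={}&-\tfrac{45}2\ell_1-\tfrac{15}2\ell_2+\tfrac{57}8\ell_3-\tfrac{35}{12},\\[2pt]
E_{42}={}&-\tfrac38R_1^q+\tfrac98r_M^q-\ell_3\left(84\ell_1+48\ell_2+\tfrac{21}2\ell_3\right)\\
&-\tfrac{399}{40}\ell_1-\tfrac{663}{40}\ell_2-\tfrac{111}4\ell_3-\tfrac{16909}{2880},\\[2pt]
E_{41}={}&\tfrac32r_8^q+\tfrac34\left(R_2^q+r_M^q\right)+3\ell_3r_M^q-30\ell_1\ell_3-\tfrac{15}2\ell_3^2\\
&+\tfrac{3823}{800}\ell_1+\tfrac{8651}{800}\ell_2+10\ell_3+\tfrac{4869659}{518400}-\tfrac{13}4\zeta_3,\\[2pt]
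E_{40}={}&-k_4^q-\tfrac3{16}R_2^q+3\ell_3r_M^q+2\ell_3^3+\tfrac32\ell_3^2\\
&+\tfrac{148399}{48000}\ell_1+\tfrac{812363}{48000}\ell_2+\tfrac{493}{12}\ell_3+\tfrac{484747267}{31104000}+\tfrac7{16}\zeta_3+\tfrac{13}{960}\pi^4 .
\end{aligned}}\tag{25}
$$

The condensate follows by differentiation:

$$
\langle\bar uu+\bar dd\rangle=-2F^2B\Big\{1-\sum_{n=1}^4x^n\Big[(n+1)E_n+\frac{\partial E_n}{\partial L}\Big]+O(x^5)\Big\}.\tag{26}
$$

The only LEC of order $p^{10}$ is $k_4^q$, whose value is unknown. Unlike $k_1^q$, it does not depend on the choice of QCD contact terms, since those are at most quartic in the quark masses.

### 4.3 *A relation with the pion mass*

The three-loop pion mass was calculated in Ref. [5]. None of its three-loop terms was used above. It reads $M_\pi^2=M^2(1+xa_1+x^2a_2+x^3a_3)$, where in the present notation

$$
\begin{aligned}
a_1={}&\tfrac12L+2\ell_3,\\
a_2={}&\tfrac{17}8L^2-\left(14\ell_1+8\ell_2+3\ell_3+\tfrac{49}{12}\right)L+r_M^q+\ell_1+2\ell_2+\ell_3+\tfrac{163}{96},\\
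a_3={}&\tfrac{103}{24}L^3-\left(38\ell_1+11\ell_2-\tfrac{23}2\ell_3+\tfrac{91}{24}\right)L^2\\
&+\left[r_M^q-\tfrac12R_1^q-\ell_3(84\ell_1+48\ell_2+8\ell_3)-\tfrac{69}5\ell_1-\tfrac{231}{10}\ell_2-\tfrac{88}3\ell_3-\tfrac{74971}{8640}\right]L\\
&+r_8^q+\tfrac12\left(R_2^q+r_M^q\right)-\ell_3(22\ell_1+4\ell_2+7\ell_3)\\
&+\tfrac{3823}{1200}\ell_1+\tfrac{8651}{1200}\ell_2+\tfrac{157}{48}\ell_3+\tfrac{4869659}{777600}-\tfrac{13}6\zeta_3 .
\end{aligned}
$$

A term-by-term comparison with (24) and (25) shows that

$$
\partial_LE_1=\tfrac34,\qquad\partial_LE_2=\tfrac32a_1,\qquad\partial_LE_3=\tfrac32a_2+\tfrac34a_1^2,\qquad\partial_LE_4=\tfrac32(a_3+a_1a_2).
$$

These four identities combine into

$$
\boxed{\ \frac{\partial E}{\partial L}=\frac{3M_\pi^4}{64\pi^2}+O(p^{12}).\ }\tag{27}
$$

The derivative acts on the explicit logarithms, with $M^2$, $F$ and the renormalized LECs held fixed. Thus the three-loop pion mass determines every chiral logarithm of the condensate through four loops.

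I am not aware of (27) in the literature, although an integral of $M_\pi^4$ over $\ln\mu^2$ occurs in a conjecture for the leading logarithms of the nucleon mass [13]. The relation is established here only to the order shown.

For orientation, Table 1 of Ref. [5] and Eq. (27) give

$$
E_4\simeq E_{40}+0.63L-2.15L^2+9.19L^3+2.01L^4\qquad(\mu=0.77\ \text{GeV}).
$$

With $F=86$ MeV, the terms other than $E_{40}$ change the curly bracket in (26) by about $3.5\cdot10^{-5}$ at $M=135$ MeV and $6\cdot10^{-3}$ at $M=300$ MeV.

### 4.4 *Checks*

There are four checks besides the pole cancellations of Sect. 4.1.

1. For $N=1$, $\mathcal L_2$ is the sine-Gordon model in the angular variable, with no derivative interactions. Normal ordering the cosine gives, for all $d$,
$$
e_3=\frac{4-3\epsilon-I_{2,0}}{48},\qquad e_4=-\frac{(5-4\epsilon)^2}{384}+\frac{4-3\epsilon}{96}I_{2,0}-\frac{I_{3,0}}{48}.
$$
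Eqs. (17) and (18) reduce to these expressions.

2. For general $N$, Eq. (18) gives the coefficient of $x^4L^4$ in the condensate as
$$
-5e_4\big|_{\epsilon=0}=\tfrac{145}{48}N-\tfrac{55}{12}N^2+\tfrac{105}{32}N^3-\tfrac{105}{128}N^4 .
$$
This is the four-loop leading logarithm of Ref. [8].

3. The subtraction of $12k_3$ that makes $E_3$ finite has the numerical part $-\frac{27}{2\epsilon^3}+\frac{47}{2\epsilon^2}-\frac{143}{16\epsilon}$. This and the terms with $\ell_i$ agree with $\tilde r_{S0}$ in Table 1 of Ref. [7].

4. Relation (27) was not imposed. That $E_{41}$ reproduces the number $\frac{4869659}{777600}-\frac{13}6\zeta_3$ of Ref. [5] is a strong cross-check of both calculations. It involves the exact expression (18) through order $\epsilon^3$.

The constant $E_{40}$ uses one more order of the same exact expressions. There is no earlier result to compare it with.

## 5 Nonzero vacuum angle

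The $\theta$-dependent vacuum energy was calculated at one loop in Ref. [14], and the topological susceptibility at two loops in Ref. [15]. Both papers allow $m_u\ne m_d$. For equal masses, the present result extends to any fixed $|\theta|<\pi$.

Rotate $\theta$ into the mass matrix, so that $\chi=2B\hat m\,e^{i\theta/2}$, and put

$$
M^2=2B\hat m\cos\frac\theta2,\qquad\tau=\tan^2\frac\theta2 .
$$

Isospin and $G$-parity remain exact, so all vertices are still even in $\pi$. Parity combined with $G$-parity shows that terms odd in $\operatorname{Im}\chi$ contain a Levi-Civita tensor. They drop out as in Sect. 2.1.

The Lagrangian (1) keeps its form, with $l_3\to l_3+\tau l_7$ and $h_1\to h_1+\tau h_3$, where $l_7$ and $h_3$ are finite [2]. Counting powers of $\chi$ in (2) and (3) shows that:

- $R_2$ is unchanged;
- $r_M$, $R_1$ and $k_2$ become linear polynomials in $\tau$;
- $r_8$, $k_3$ and $k_4$ become quadratic polynomials in $\tau$.

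The new coefficients are further combinations of LECs. Given the poles of the $l_i$ and $R_2$, finiteness of $E_3$ and $E_{42}$ forces the poles of $r_M$ and $R_1$ to have the form (4), with the shifted $\ell_3$.

Eqs. (21), (24) and (25), with these replacements, therefore give $E(\theta)$ to four loops. The topological susceptibility is $-\frac14M^2\,\partial E/\partial M^2+\frac12\,\partial E/\partial\tau$, evaluated at $\tau=0$.

## 6 Conclusions

The two-flavour vacuum energy and quark condensate have been obtained at order $p^{10}$. This is two orders beyond the calculations reviewed in Ref. [3] and one beyond Ref. [7]. The rewriting (10) leaves only seven four-loop terms, and the recursion (8) reduces them to two known integrals.

All logarithms obey the relation (27), so a joint description of the pion mass and the condensate needs only one additional constant at each order considered. Whether that relation survives at five loops remains open. Unequal quark masses and three flavours are not covered here.

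## Appendix A. Expansions in $\epsilon$

The table lists Taylor coefficients. The integrals follow from (8) and (9), and the other rows are for $N=3$ and $\kappa=1$. Also needed are $I_{1,1}=-2$, $I_{1,2}=4+4/d$, $I_{2,1}=\frac43(1-I_{2,0})$ and $Q'=5-\frac54I_{2,0}$.

| | $\epsilon^0$ | $\epsilon^1$ | $\epsilon^2$ | $\epsilon^3$ | $\epsilon^4$ |
|---|---|---|---|---|---|
| $I_{2,2}$ | $-10$ | $-\frac{107}{18}$ | $-\frac{257}{72}$ | $\frac{6013}{288}$ | $\frac{16767}{128}-\frac{896}9\zeta_3$ |
| $I_{2,3}$ | $28$ | $\frac{292}{15}$ | $\frac{6881}{450}$ | $-\frac{395003}{9000}$ | $-\frac{58331161}{180000}+\frac{3584}{15}\zeta_3$ |
| $I_{3,1}$ | $-5$ | $-\frac{19}3$ | $-\frac{40}9$ | $\frac{1687}{54}+2\zeta_3$ | $\frac{75245}{324}-\frac{446}3\zeta_3+\frac{\pi^4}{30}$ |
| $I_{3,2}$ | $\frac{27}2$ | $\frac{46}3$ | $\frac{40}3$ | $-\frac{2021}{36}-3\zeta_3$ | $-\frac{97453}{216}+\frac{890}3\zeta_3-\frac{\pi^4}{20}$ |
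| $I_{3,3}$ | $-39$ | $-\frac{231}5$ | $-\frac{4851}{100}$ | $\frac{2042531}{18000}+6\zeta_3$ | $\frac{1166774863}{1080000}-\frac{3552}5\zeta_3+\frac{\pi^4}{10}$ |
| $Q$ | $-\frac{21}4$ | $-\frac{31}{12}$ | $-\frac{203}{96}$ | $\frac{2305}{384}$ | $\frac{22917}{512}-\frac{98}3\zeta_3$ |
| $\Delta$ | $-\frac{661}{32}$ | $-\frac{3403}{288}$ | $-\frac{20003}{2160}$ | $\frac{9405677}{259200}+\frac{13}{16}\zeta_3$ | $\frac{4146575321}{15552000}-\frac{26929}{144}\zeta_3+\frac{13\pi^4}{960}$ |
| $e_3$ | $\frac98$ | $\frac{53}{48}$ | $\frac{203}{192}$ | $-\frac{2305}{768}$ | $-\frac{22917}{1024}+\frac{49}3\zeta_3$ |
| $g_1$ | $-\frac{45}2$ | $\frac{403}{40}$ | $\frac{4423}{2400}$ | $-\frac{139399}{48000}$ | $-\frac{28939913}{960000}+\frac{112}5\zeta_3$ |
| $g_2$ | $-\frac{15}2$ | $\frac{1133}{120}$ | $\frac{3617}{800}$ | $-\frac{779363}{48000}$ | $-\frac{107215981}{960000}+\frac{1232}{15}\zeta_3$ |
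| $\tilde g_3$ | $\frac{57}8$ | $\frac{95}{12}$ | $\frac{59}{24}$ | $-\frac{493}{12}$ | $-\frac{5291}{24}+\frac{532}3\zeta_3$ |
| $e_4$ | $\frac{257}{128}$ | $\frac5{288}$ | $-\frac{3623}{2160}$ | $-\frac{700199}{129600}+\frac{13}{16}\zeta_3$ | $\frac{11464799}{3888000}+\frac{1967}{144}\zeta_3+\frac{13\pi^4}{960}$ |

Inserting the subtractions of Sect. 2.3 into (22) gives, to the orders needed in (23),

$$
\begin{aligned}
C_3={}&\ell_1g_1+\ell_2g_2+\ell_3\tilde g_3+\frac{257}{32\epsilon}-\tfrac{205}{72}-\tfrac{691}{576}\epsilon-\tfrac{10079}{2304}\epsilon^2-\left(\tfrac{118541}{9216}-\tfrac{119}9\zeta_3\right)\epsilon^3,\\[4pt]
C_2={}&\frac{771}{64\epsilon^2}-\frac1\epsilon\left(\tfrac{135}2\ell_1+\tfrac{45}2\ell_2-\tfrac{171}8\ell_3+\tfrac{415}{48}\right)\\
&-\tfrac38R_1^q+\tfrac98r_M^q-\ell_3\left(84\ell_1+48\ell_2+\tfrac{21}2\ell_3\right)+\tfrac{81}4\ell_1+\tfrac{47}4\ell_2-4\ell_3+\tfrac{19}{32}\\
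&+\epsilon\left[-\tfrac38R_2^q-\tfrac34r_M^q+\ell_3\left(36\ell_1+12\ell_2+\tfrac{15}2\ell_3\right)+\tfrac38\ell_1+\tfrac{11}8\ell_2+\tfrac32\ell_3-\tfrac{29}{64}\right]\\
&+\epsilon^2\left[-\tfrac3{16}R_2^q+3\ell_3^2+\tfrac3{16}\ell_1+\tfrac{11}{16}\ell_2-\tfrac{29}{128}\right],\\[4pt]
C_1={}&\text{poles}+\tfrac32r_8^q+3\ell_3r_M^q-\tfrac34r_M^q+\ell_3\left(42\ell_1+24\ell_2+\tfrac{15}2\ell_3+\tfrac{45}8\right)\\
&-\epsilon\left(3\ell_3r_M^q+2\ell_3^3-\tfrac32\ell_3^2\right).
\end{aligned}
$$
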